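\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dkr}{\mathbf{d_{KR}}}

\title{Large cells in the Poisson hyperplane mosaic:\\ a short proof of the Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Otto (2023) showed that the centers of the large cells of a stationary and isotropic Poisson hyperplane mosaic in $\R^d$, marked by their sizes, are close to a Poisson process in Kantorovich-Rubinstein distance. We give a short proof that covers the inradius and general size functions at once. It consists of resampling the hyperplanes that hit a ball and taking a union bound over finitely many void events. Neither stopping sets nor the solution of Kendall's problem are needed. For the inradius and a window of volume of order $n$, the rate improves to $n^{-b}$ for every $b<1/d$. For general size functions we express the exponent through a deterministic extremal problem.
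\end{abstract}

\section{Introduction}
A Poisson process of hyperplanes cuts $\R^d$ into convex polytopes, which form the Poisson hyperplane mosaic (see \cite{HS24,SW}). Since a single hyperplane bounds cells that lie arbitrarily far from each other, the extremes of this mosaic are harder to analyze than those of locally determined models, such as the Voronoi, Delaunay and Laguerre mosaics considered in \cite{Otto25,SSP}.

The shape of one large cell is the subject of Kendall's problem, which is solved for many size functions in \cite{HRS,HS07a,HS07b}. The largest inradii in a growing planar window are treated in \cite{CH} by the method of moments. In \cite{Otto} this is extended to a quantitative Poisson process approximation in all dimensions, both for the inradius and for size functions whose extremal bodies are balls. The argument given there refines an approximation theorem from \cite{BSY} and estimates its error terms, which are integrals over one or two $(d+1)$-tuples of hyperplanes. This requires a new Blaschke-Petkantschin formula and, for general size functions, also stopping sets, a decorrelation inequality and the deviation estimate from \cite{HS07b}.

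Here we prove both main theorems of \cite{Otto} by one elementary argument. We group the cells by the unit cube that contains their center and resample all hyperplanes passing near that cube. Stein's method then only asks for the probability that this changes the configuration of the remaining large cells. Each large cell forces a large set of hyperplanes to be void, and by compactness this set can be taken from a deterministic list of bounded length. We therefore never have to know which hyperplanes carry the facets of a cell, or whether two cells share one of them. Clusters of large cells are excluded by a deterministic fact: two non-overlapping bodies of a given size are hit by substantially more hyperplanes than one ball of that size.

Some of the ingredients are borrowed. Lemma \ref{lem:stein} is a variant of the coupling bounds in \cite{BB} and \cite[Theorem 3.1]{BSY}. The resampling of part of the Poisson process, and the observation that distant cells interact only if some hyperplane actually passes near both, occur in \cite[Sections 4 and 7]{Otto}. Lemma \ref{lem:net} is the bracketing device of empirical process theory \cite[Section 2.4]{VW}. We include proofs of all lemmas. Apart from basic properties of Poisson processes, convex bodies and stationary mosaics, the only result that we quote is the exponential law of the inradius of the typical cell.

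Section 2 fixes the notation and states the results. The geometric lemmas are in Section 3, and the Poisson approximation bound is in Section 4. In Section 5 we deduce Theorem \ref{thm:r} from Theorem \ref{thm:sigma} and compare the rates with those of \cite{Otto}. After a lemma on the typical cell in Section 6, we prove Theorem \ref{thm:sigma} in Section 7.

\section{Preliminaries and Main Results}
Let $d\ge2$. We write $B(x,R)$ for the closed ball with center $x$ and radius $R$, $B^d:=B(o,1)$, $\lambda_d$ for Lebesgue measure, $\sigma$ for the uniform distribution on $S^{d-1}$ and $u_1$ for the first coordinate of $u\in S^{d-1}$. The space $\K^d$ of non-empty compact convex sets (convex bodies) carries the Hausdorff metric. A body $K\in\K^d$ has support function $h(K,\cdot)$ and inradius $r(K)$.

On the space $\HH$ of hyperplanes $H(u,s):=\{x:\langle x,u\rangle=s\}$ we use the measure
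\begin{equation}\label{eq:mu}
\mu(\cdot):=\int_{S^{d-1}}\int_{\R}\1\{H(u,s)\in\cdot\}\,\dd s\,\sigma(\dd u).
\end{equation}
For compact $A\subset\R^d$ let $\HH_A$ be the set of hyperplanes that hit $A$, and put $\Phi(A):=\mu(\HH_A)$. Thus $\Phi$ is the mean width on $\K^d$, and $\Phi(B(x,R))=2R$.

Let $\eta$ be a Poisson process on $\HH$ with intensity measure $\gamma\mu$, where $\gamma>0$. Its \emph{cells} are the closures of the components of $\R^d\setminus\bigcup_{H\in\eta}H$, and $X$ denotes the set of cells. Almost surely every $P\in X$ is a polytope with a unique inball, whose center we call $z(P)$. The cell intensity $\gamma^{(d)}$ and the \emph{typical cell} $Z$ are determined by
\begin{equation}\label{eq:campbell}
\E\sum_{P\in X}f(z(P),P-z(P))=\gamma^{(d)}\int_{\R^d}\E f(x,Z)\,\dd x
\end{equation}
for measurable $f\ge0$. It is classical (see \cite[Section 10.4]{SW}, in particular Theorem 10.4.6) that
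\begin{equation}\label{eq:inradius}
\P(r(Z)>s)=e^{-2\gamma s},\qquad s\ge0.
\end{equation}

The restriction of a counting measure $\omega$ to a set $A$ is written $\omega\cap A$. The Kantorovich-Rubinstein distance of two finite point processes is
\[
\dkr(\xi,\nu):=\sup_h|\E h(\xi)-\E h(\nu)|,
\]
where $h$ ranges over the measurable functions of finite counting measures that satisfy $|h(\omega)-h(\omega')|\le\sup_A|\omega(A)-\omega'(A)|$.

Our first result concerns the process
\[
\zeta_n:=\sum_{P\in X}\delta_{(n^{-1/d}z(P),\,2\gamma r(P)-\log n)},\qquad n\ge1.
\]
Let $\varphi$ be the measure on $\R$ with density $e^{-y}$.

\begin{theorem}\label{thm:r}
Let $\nu$ be a Poisson process with intensity measure $\gamma^{(d)}\lambda_d\otimes\varphi$. Given $0<b<1/d$, $c\in\R$ and a compact set $W\subset\R^d$, there is a constant $C>0$ such that, for all sufficiently large $n$,
\[
\dkr\big(\zeta_n\cap(W\times(c,\infty)),\,\nu\cap(W\times(c,\infty))\big)\le Cn^{-b}.
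\]
\end{theorem}

A \emph{size function} is a map $\Sigma:\K^d\to\R$ that is continuous, translation invariant,\footnote{Translation invariance is not listed among the hypotheses in \cite{Otto}. It is used there as well, when the intensity measure of $\xi_n$ is expressed through the typical cell.} increasing under inclusion, homogeneous of some degree $k>0$ and not identically zero. It vanishes on singletons and is therefore non-negative. By Blaschke's selection theorem, the minimum $\tau:=\min\{\Phi(K):\Sigma(K)=1\}$ exists and is positive. Hence
\begin{equation}\label{eq:iso}
\Phi(K)\ge\tau\Sigma(K)^{1/k},\qquad K\in\K^d.
\end{equation}
Bodies with more than one point that give equality in \eqref{eq:iso} are called \emph{extremal}. As in \cite{Otto}, we assume throughout that every extremal body is a ball, so that $\tau=2\Sigma(B^d)^{-1/k}$. The intrinsic volumes $V_2,\dots,V_d$ are examples. We put
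\begin{equation}\label{eq:beta}
\beta:=\tau^{-1}\inf\Phi(K\cup L),
\end{equation}
where the infimum is over all $K,L\in\K^d$ with non-empty, disjoint interiors and $\Sigma(K),\Sigma(L)\ge1$. Lemma \ref{lem:gap} will show that $\beta>1$.

Let $G(s):=1/\P(\Sigma(Z)>s)$ for $s\ge0$, which is finite by Lemma \ref{lem:typ}, and
\[
\xi_n:=\sum_{P\in X}\delta_{(n^{-1/d}z(P),\,n^{-1}G(\Sigma(P)))},\qquad n\ge1.
\]
Let $\psi$ be the measure on $(0,\infty)$ with density $y^{-2}$.

\begin{theorem}\label{thm:sigma}
Let $\nu$ be a Poisson process with intensity measure $\gamma^{(d)}\lambda_d\otimes\psi$ and let $b^*:=\min\{\beta-1,1/d\}>0$. Given $0<b<b^*$, $c>0$ and a compact set $W\subset\R^d$, there is a constant $C>0$ such that, for all sufficiently large $n$,
\[
\dkr\big(\xi_n\cap(W\times(c,\infty)),\,\nu\cap(W\times(c,\infty))\big)\le Cn^{-b}.
\]
\end{theorem}

In \cite{Otto} the cells are indexed by the $d+1$ hyperplanes touching their inballs, which gives the same processes $\zeta_n$ and $\xi_n$. Theorem 1 there has the rate $n^{-\delta^*}(\log n)^{d+1}$ with a certain $\delta^*\in(0,1/d)$, and Theorem 2 has the rate $n^{-b}$ for some $b\in(0,\delta^*)$. Both follow from the theorems above (see Section 5). The additional hypothesis $V_d\le c_0\Sigma^{d/k}$ of \cite{Otto} is not needed here, and this is why the inradius becomes a special case.

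{\em Outlook.} It is asked in \cite{Otto} how the exponent for general $\Sigma$ can be made more explicit. Theorem \ref{thm:sigma} reduces this to the extremal problem \eqref{eq:beta}. We do not compute $\beta$ for the intrinsic volumes, and we do not claim that $b^*$ is optimal. For the volume, the two halves of a ball show that $\beta\le2^{1/d}$.

\section{Some Integral Geometry}

\subsection{Hyperplanes hitting two bodies}
We use that $\int|u_1|\,\sigma(\dd u)\ge\int u_1^2\,\sigma(\dd u)=1/d$. Applied to a longest segment in $K$, this gives
\begin{equation}\label{eq:diam}
\Phi(K)\ge\operatorname{diam}(K)/d,\qquad K\in\K^d.
\end{equation}
Bounds like the first one in the next lemma also appear in \cite{CH,Otto}.

\begin{lemma}\label{lem:balls}
Let $B,B'$ be balls of radius $R$ whose centers have distance $\ell>0$. Then $\mu(\HH_B\cap\HH_{B'})\le c_dR^2/\ell$, where $c_d$ depends only on $d$. If $\ell\ge2R$, then $\Phi(B\cup B')\ge2R(1+1/d)$.
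\end{lemma}

\begin{proof}
On every line, the two balls project to intervals of length $2R$. Measuring their overlap and using rotation invariance, we get
\[
\mu(\HH_B\cap\HH_{B'})=\int_{S^{d-1}}\max\{2R-\ell|u_1|,0\}\,\sigma(\dd u).
\]
This is at most $2R\,\sigma(|u_1|\le2R/\ell)$. The first claim follows since the density of $u_1$ is bounded near $0$. If $\ell\ge2R$, the integrand is at most $2R(1-|u_1|)$, so that $\Phi(B\cup B')\ge4R-2R(1-1/d)$.
\end{proof}

In particular, for convex bodies $K,L$ with disjoint interiors,
\begin{equation}\label{eq:two}
\Phi(K\cup L)\ge2(1+1/d)\min\{r(K),r(L)\}.
\end{equation}

\begin{lemma}\label{lem:gap}
We have $\beta>1$.
\end{lemma}

\begin{proof}
By \eqref{eq:iso}, $\beta\ge1$. Suppose that $\Phi(K_m\cup L_m)\to\tau$ for pairs $(K_m,L_m)$ admissible in \eqref{eq:beta}. The diameters of the $K_m$ are bounded by \eqref{eq:diam}. Along a subsequence, translates of the $K_m$ therefore converge to some $K$ with $\Sigma(K)\ge1$ and $\Phi(K)\le\tau$. By \eqref{eq:iso}, $K$ is extremal and $\Phi(K)=\tau$, so $K$ is a ball of radius $\tau/2$. The inradius is continuous, and thus $r(K_m)\to\tau/2$. Along a further subsequence also $r(L_m)\to\tau/2$. Now \eqref{eq:two} gives $\tau\ge\tau(1+1/d)$, a contradiction.
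\end{proof}

\subsection{A finite list of test sets}

\begin{lemma}\label{lem:net}
For every $\eps>0$ there is $M\in\N$ with the following property. For each $t>0$ and each ball $B$ of radius $3dt$ there is a family $\mathcal S$ of at most $M$ Borel subsets of $\HH_B$ such that, for every convex body $K\subset B$ with interior points, some $S\in\mathcal S$ satisfies:
\begin{center}
every $H\in S$ hits the interior of $K$,\quad and\quad $\mu(\HH_K\setminus S)\le\eps t$.
\end{center}
\end{lemma}

\begin{proof}
After a translation and a dilation, $t=1$ and $B=B(o,3d)$. By Blaschke's selection theorem there are convex bodies $K_1,\dots,K_M\subset B$ such that each convex body $K\subset B$ satisfies $|h(K,\cdot)-h(K_m,\cdot)|\le\eps/4$ for some $m$. Let $\mathcal S$ consist of the sets
\[
S_m:=\{H(u,s):-h(K_m,-u)+\eps/4<s<h(K_m,u)-\eps/4\}\subset\HH_B.
\]
Take $K$ with interior points and $m$ as above. If $H(u,s)\in S_m$, then $-h(K,-u)<s<h(K,u)$, so $H(u,s)$ hits the interior of $K$. If $H(u,s)\in\HH_K\setminus S_m$, then $s$ lies in $[-h(K,-u),h(K,u)]$ and within distance $\eps/2$ of an endpoint. By \eqref{eq:mu}, these hyperplanes have measure at most $\eps$.
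\end{proof}

\section{Poisson process approximation}
The following bound is proved with the Stein equation of \cite{BB}, which was adapted to $\dkr$ in \cite{DST}. It matters for us that the right-hand side only records whether two configurations differ, and not in how many points.

\begin{lemma}\label{lem:stein}
Let $\chi=\sum_{i\in I}\chi_i$ be a finite sum of point processes on a Borel set $\Y\subset\R^{d+1}$. Assume that $\mathbf L:=\E\chi$ is finite, and let $\nu$ be a Poisson process with intensity measure $\mathbf L$. For each $i\in I$ let $\chi^i$ be distributed as $\chi$ and independent of $\chi_i$. Then
\[
\dkr(\chi,\nu)\le2\sum_{i\in I}\E\int_\Y\1\{\chi-\delta_y\ne\chi^i\}\,\chi_i(\dd y).
\]
\end{lemma}

\begin{proof}
Fix $h$ as in the definition of $\dkr$. For a finite counting measure $\omega$ and $s\in[0,1]$, form $\omega_s$ by keeping each point of $\omega$ independently with probability $s$ and adding an independent Poisson process with intensity measure $(1-s)\mathbf L$. Put $g_s(y,\omega):=\E[h(\omega_s+\delta_y)-h(\omega_s)]$, so that $|g_s|\le1$. The expectation $\E h(\omega_s)$ is a finite sum over the kept points and an exponential series in the added ones. As $h$ grows at most linearly, we may differentiate term by term and find
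\[
\frac{\dd}{\dd s}\E h(\omega_s)=\int g_s(y,\omega-\delta_y)\,\omega(\dd y)-\int g_s(y,\omega)\,\mathbf L(\dd y).
\]
We integrate over $s\in[0,1]$, write $g:=\int_0^1g_s\,\dd s$, insert $\omega=\chi$ and take expectations. This gives
\begin{align*}
\E h(\chi)-\E h(\nu)&=\E\int g(y,\chi-\delta_y)\,\chi(\dd y)-\int\E g(y,\chi)\,\mathbf L(\dd y)\\
&=\sum_{i\in I}\E\int\big(g(y,\chi-\delta_y)-g(y,\chi^i)\big)\,\chi_i(\dd y),
\end{align*}
where the second line uses $\mathbf L=\sum_i\E\chi_i$ and the assumptions on $\chi^i$. Since $|g|\le1$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:r}}
We apply Theorem \ref{thm:sigma} with $\Sigma=r$, which is a size function of degree $1$. Comparing the support functions of $K$ and of an inball shows that $\Phi(K)\ge2r(K)$, with equality only for balls. Hence $\tau=2$, and \eqref{eq:two} yields $\beta\ge1+1/d$, that is, $b^*=1/d$. By \eqref{eq:inradius} we have $G(s)=e^{2\gamma s}$. The bijection $(x,y)\mapsto(x,\log y)$ thus maps $\xi_n$ to $\zeta_n$ and $\lambda_d\otimes\psi$ to $\lambda_d\otimes\varphi$, and it preserves $\dkr$. Theorem \ref{thm:sigma} with $e^c$ in place of $c$ gives the assertion.\qed

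\medskip
{\em Comparison of the rates.} The exponent $\delta^*$ of \cite{Otto} is the positive solution of
\[
\delta=\frac{\omega_{d-1}}{\omega_d}\int_{\frac{2+\delta}{3+\delta}}^1(1-x^2)^{\frac{d-3}{2}}\,\dd x=\sigma\Big(u_1>\frac{2+\delta}{3+\delta}\Big),
\]
where $\omega_d$ is the surface area of $S^{d-1}$. The right-hand side is positive, continuous and strictly decreasing in $\delta\ge0$. So the solution exists, is unique and satisfies $\delta^*<\sigma(u_1>2/3)$. At most two coordinates of a unit vector exceed $2/3$ in modulus, whence $2d\,\sigma(u_1>2/3)\le2$ and $\delta^*<1/d$. Therefore \cite[Theorem 1]{Otto} follows from Theorem \ref{thm:r} with $b=\delta^*$, even without the logarithmic factor. Likewise, \cite[Theorem 2]{Otto} follows from Theorem \ref{thm:sigma} with any $0<b<\min\{\beta-1,\delta^*\}$.

\section{Size of the typical cell}
We need two simple properties of $G$. The second one rests on the homogeneity that also underlies the complementary theorem (see \cite{BCR}).

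\begin{lemma}\label{lem:typ}
We have $G(s)\le\exp(\gamma\tau s^{1/k})$ for $s\ge0$, and $\P(G(\Sigma(Z))>y)=1/y$ for $y\ge1$.
\end{lemma}

\begin{proof}
Since $Z$ contains its inball, $\Sigma(Z)\ge r(Z)^k\Sigma(B^d)=(2r(Z)/\tau)^k$. Together with \eqref{eq:inradius} this proves the first claim, and it shows that $\Sigma(Z)>0$ almost surely.

For the second claim it suffices to show that $\Sigma(Z)$ has no atom $a>0$, because $1/G(\Sigma(Z))$ is then uniform on $(0,1)$. Fix $v_1,\dots,v_m\in S^{d-1}$. For $p\in\R^m$ let $P(p):=\{x:\langle x,v_l\rangle\le p_l\text{ for }l=1,\dots,m\}$. As $P(\alpha p)=\alpha P(p)$ for $\alpha>0$, the set of $p$ with $P(p)\in\K^d$ and $\Sigma(P(p))=a$ meets each ray from the origin at most once. It is therefore a Lebesgue null set. By \eqref{eq:mu} and Fubini's theorem, the $m$-tuples of hyperplanes that bound a polytope of size $a$ form a $\mu^m$-null set. The $m$th factorial moment measure of $\eta$ is $\gamma^m\mu^m$ \cite[Chapter 4]{LP}, so almost surely $\eta$ contains no such tuple, for any $m$. Thus no cell has size $a$, and \eqref{eq:campbell} gives $\P(\Sigma(Z)=a)=0$.
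\end{proof}

\section{Proof of Theorem \ref{thm:sigma}}
Put $\eps:=(b^*-b)/5$ and $t:=\gamma^{-1}\log(cn)$, and let $n$ be so large that $t\ge1$. The letter $C$ denotes constants that do not depend on $n$ or on the lattice points $i,j$ below. Let $\Y:=W\times(c,\infty)$. By \eqref{eq:campbell} and Lemma \ref{lem:typ}, for Borel sets $A\subset W$ and $y\ge c$,
\[
\E\xi_n(A\times(y,\infty))=\gamma^{(d)}n\lambda_d(A)\,\P(G(\Sigma(Z))>ny)=\gamma^{(d)}\lambda_d(A)/y.
\]
So $\xi_n\cap\Y$ and $\nu\cap\Y$ have the same intensity measure.

Call a cell $P$ \emph{large} if $G(\Sigma(P))>cn$. By Lemma \ref{lem:typ} it then satisfies $\tau\Sigma(P)^{1/k}>t$. From \eqref{eq:iso}, and from \eqref{eq:beta} after a dilation by $\tau/t$, we conclude that distinct large cells $P,P'$ of one mosaic satisfy
\begin{equation}\label{eq:large}
\Phi(P)\ge t,\qquad\Phi(P\cup P')\ge\beta t.
\end{equation}
The choice of $t$ also ensures that, for Borel sets $S\subset\HH$,
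\begin{equation}\label{eq:void}
\P(\eta(S)=0)\le(cn)^{-a}\quad\text{if }\mu(S)\ge at.
\end{equation}

For $i\in\mathbb Z^d$ let $Q_i:=i+[0,1)^d$, $B_i:=B(i,3dt)$ and $\HH_i:=\HH_{B_i}$. Let $\mathcal S_i$ be the family that Lemma \ref{lem:net} assigns to $B_i$. Let $I$ be the set of $i$ for which $Q_i$ meets $n^{1/d}W$. Since $I$ lies in a ball of radius $Cn^{1/d}$ and $d\ge2$,
\begin{equation}\label{eq:lattice}
|I|\le Cn,\qquad\sum_{j\in I\setminus\{i\}}\|i-j\|^{-1}\le Cn^{1-1/d},\quad i\in I.
\end{equation}
Let $N_i$ be the number of cells of $\eta$ with center in $Q_i$. Any two of these centers are separated by a hyperplane of $\eta$ that hits $B(i,\sqrt d)$. Hence $N_i\le2^{Y_i}$, where $Y_i:=\eta(\HH_{B(i,\sqrt d)})$ is Poisson with mean $2\gamma\sqrt d$. All moments of $N_i$ are thus bounded, and H\"older's inequality gives for every event $D$
\begin{equation}\label{eq:holder}
\E[N_i\1_D]\le C\,\P(D)^{1-\eps}.
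\end{equation}

\medskip
{\em Truncation.} An \emph{$i$-cell} is a large cell $P$ with $z(P)\in Q_i\cap n^{1/d}W$ and $P\subset B_i$. A polytope is a cell if and only if its facet hyperplanes are present and no hyperplane present hits its interior. So the $i$-cells of a hyperplane configuration $\omega$ depend only on $\omega\cap\HH_i$. Let $\chi_i$ be the part of $\xi_n$ that comes from the $i$-cells of $\eta$, and let $\chi:=\sum_{i\in I}\chi_i\le\xi_n\cap\Y$.

Suppose that a cell $P$ of $\eta$ has its center in $Q_i$ but is not contained in $B_i$. Then $P\cap B_i$ has interior points and diameter at least $3dt-\sqrt d\ge2dt$, so $\Phi(P\cap B_i)\ge2t$ by \eqref{eq:diam}. By Lemma \ref{lem:net}, $\eta(S)=0$ for some $S\in\mathcal S_i$ with $\mu(S)\ge(2-\eps)t$. This has probability at most $M(cn)^{-2+\eps}$. From \eqref{eq:lattice} and \eqref{eq:holder} we obtain
\[
\rho:=\E[\xi_n(\Y)-\chi(\Y)]\le Cn\cdot n^{-(2-\eps)(1-\eps)}\le Cn^{-1+3\eps}.
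\]
Let $\nu'$ be a Poisson process with intensity measure $\E\chi$. We can obtain $\nu\cap\Y$ from $\nu'$ by adding an independent Poisson process of total intensity $\rho$. Therefore
\begin{equation}\label{eq:trunc}
\dkr(\xi_n\cap\Y,\nu\cap\Y)\le2\rho+\dkr(\chi,\nu').
\end{equation}

\medskip
{\em Resampling.} Let $\eta'$ be an independent copy of $\eta$ and
\[
\eta^i:=\eta\cap(\HH\setminus\HH_i)+\eta'\cap\HH_i,\qquad i\in I.
\]
Then $\eta^i$ is distributed as $\eta$ and independent of $\eta\cap\HH_i$. Construct $\chi^i$ from $\eta^i$ in the way $\chi$ is constructed from $\eta$. The assumptions of Lemma \ref{lem:stein} are then satisfied.

Suppose that $\chi-\delta_y\ne\chi^i$, where the point $y$ comes from an $i$-cell $P$ of $\eta$. Then for some $j\in I$ the $j$-cells of $\eta$ other than $P$ are not the same as the $j$-cells of $\eta^i$. Consequently there are an index $j\in I$ and a polytope $P'$ for which one of the following holds:
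\begin{itemize}
\item[(a)] $\|i-j\|\le t^2$, and $P'\ne P$ is a $j$-cell of $\eta$;
\item[(b)] $\|i-j\|\le t^2$, and $P'$ is a $j$-cell of $\eta^i$;
\item[(c)] $\|i-j\|>t^2$, and $P'$ is a $j$-cell of exactly one of $\eta$ and $\eta^i$.
\end{itemize}
Let $D_i$ be the event that an $i$-cell $P$ of $\eta$ and such $j$ and $P'$ exist. As $\chi_i(\Y)\le N_i$, Lemma \ref{lem:stein} and \eqref{eq:holder} give
\begin{equation}\label{eq:reduce}
\dkr(\chi,\nu')\le2\sum_{i\in I}\E[N_i\1_{D_i}]\le C\sum_{i\in I}\P(D_i)^{1-\eps}.
\end{equation}

We now fix $i$ and $j$ and bound the probability of each case. Let $S\in\mathcal S_i$ and $S'\in\mathcal S_j$ be sets that Lemma \ref{lem:net} provides for $P$ and $P'$. By \eqref{eq:large}, both have measure at least $(1-\eps)t$. Moreover $\eta(S)=0$, and $S'$ contains no hyperplane of a configuration that has $P'$ as a cell. In each case we take a union bound over the at most $M^2$ deterministic candidates for $(S,S')$.

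\medskip
{\em The estimate of (a).} Here $\eta(S\cup S')=0$, and \eqref{eq:large} gives
\[
\mu(S\cup S')\ge\Phi(P\cup P')-2\eps t\ge(\beta-2\eps)t.
\]
By \eqref{eq:void}, the probability is at most $M^2(cn)^{-\beta+2\eps}$.

\medskip
{\em The estimate of (b).} Here $\eta(S)=0$ and $\eta^i(S')=0$. For fixed $S\subset\HH_i$ and $S'$ these two events are independent. The probability is therefore at most $M^2(cn)^{-2+2\eps}$.

\medskip
{\em The estimate of (c).} Let $T:=\HH_i\cap\HH_j$. The processes $\eta$ and $\eta^i$ agree outside $\HH_i$ but differ on $\HH_j$. It follows that
\[
\eta(S\setminus T)=0,\qquad\eta(S'\setminus T)=0,\qquad(\eta+\eta')(T)\ge1.
\]
The sets $S\setminus T\subset\HH_i\setminus\HH_j$, $S'\setminus T\subset\HH_j\setminus\HH_i$ and $T$ are disjoint, so for fixed $S,S'$ these three events are independent. Lemma \ref{lem:balls} gives $\mu(T)\le Ct^2/\|i-j\|\le C$. Hence the probability is at most
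\[
M^2\big((cn)^{-1+\eps}e^{\gamma\mu(T)}\big)^2\cdot2\gamma\mu(T)\le\frac{Ct^2n^{-2+2\eps}}{\|i-j\|}.
\]

\medskip
{\em Conclusion.} Cases (a) and (b) concern at most $Ct^{2d}$ indices $j$, and in case (c) we sum over $j$ by \eqref{eq:lattice}. Since $t\le C\log n$, this yields
\[
\P(D_i)\le Ct^{2d}n^{2\eps}\big(n^{-\beta}+n^{-2}+n^{-1-1/d}\big)\le Cn^{-1-b^*+3\eps}.
\]
We have $(1+b^*-3\eps)(1-\eps)\ge1+b^*-5\eps=1+b$. With $|I|\le Cn$, \eqref{eq:reduce} now shows that $\dkr(\chi,\nu')\le Cn^{-b}$. As also $\rho\le Cn^{-1+3\eps}\le Cn^{-b}$, the theorem follows from \eqref{eq:trunc}.\qed

\end{document}
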